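\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Hermite limits of every rank for long memory ARCH-type processes}
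\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the limits of sums of nonlinear functions of the stationary solution to the discrete stochastic Volterra equation $X_t=\sum_{j\ge1}b_j\eps_{t-j}Q(X_{t-j})$, where $b_j\sim\beta j^{d-1}$ and $0<d<1/2$. For affine $Q$, the LARCH model, Berkes and Horv\'ath found the first-order term of such sums, which leads to fractional Brownian motion. We settle the case where this term vanishes, and we treat general smooth $Q$, under a moment condition. The limit is governed by the order $k$ at which the stationary mean of the function responds to a constant forcing of the equation. It is a Hermite process of order $k$ if $k(1-2d)<1$ and a Brownian motion otherwise, with a logarithmic correction at the boundary. We also find the exact decay of the covariances in the first regime. As applications, we obtain the limit law of the sample kurtosis and a uniform reduction principle for the empirical process.
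\end{abstract}

\maketitle

\section{Introduction}

Inference for long memory time series rests on limit theorems for sums of nonlinear functions of the observations. For Gaussian and linear processes these theorems are classical: a function has an integer rank $k$, and its normalized sums converge either to a Hermite process of order $k$ or to Brownian motion \cite{DM79,Taq79,Sur82,BM83,HH97}. The goal of this paper is to prove such a classification for models in which the memory acts on the amplitude of the noise. We study the stationary solution of
\begin{equation}\label{eq:model}
r_t=\eps_tQ(X_t),\qquad X_t=\sum_{j\ge1}b_jr_{t-j},\qquad t\in\ZZ,
\end{equation}
where the $\eps_t$ are i.i.d.\ with mean zero and variance one, and $b_j\sim\beta j^{d-1}$ with $0<d<1/2$. The choice $Q(x)=a+x$ is the LARCH model \cite{Rob91,GRS00}, and nonlinear $Q$ were introduced in \cite{DGS16}.

For the LARCH model, Berkes and Horv\'ath \cite{BH03} proved that sums of a smooth function $\phi(r_t)$ have a fractional Brownian limit when $\EE[r_0\phi'(r_0)]\neq0$. To our knowledge, the order of these sums and their limit have remained unknown when this coefficient vanishes. For nonlinear $Q$ even the first order was open. Long memory of the volatility is expected in general, but it was proved only for $r_t^2$ when $Q^2$ is quadratic; see \cite[Section~4]{DGS16}. We address both questions by showing that an observable $Y_t=\Phi(X_t,\eps_t)$ satisfies
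\begin{equation}\label{eq:intro}
\sum_{t=1}^N(Y_t-\EE Y_0)=F^{(k)}(0)\sum_{t=1}^NU^{(k)}_t+\text{lower order},\qquad
U_t^{(k)}:=\sum_{s_1<\dots<s_k<t}\ \prod_{l=1}^kb_{t-s_l}r_{s_l},
\end{equation}
as long as $k(1-2d)\le1$. Here $F(y)$ is the stationary mean of the observable when the constant $y$ is added to the right-hand side of the equation for $X$, and $k\geq1$ is the first index with $F^{(k)}(0)\ne0$.

It is useful to recall first the case of constant $Q$, in which $X$ is a linear process and \eqref{eq:intro} is due to Ho and Hsing \cite{HH97}. There $X_0$ is the sum of two independent parts, one coming from the last $L$ innovations and one from the remote past. The conditional expectation of $Y_0$ given the remote past is thus a smooth function of a single small random variable, and it can be expanded by Taylor's formula.

For non-constant $Q$ this independence is lost, because the remote past changes the size of every later shock. Our starting point is instead the identity
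\[
\EE[Y_0\mid\cF_{-L}]=F_L(\eta^L),\qquad \eta^L_i=\EE[X_{-i}\mid\cF_{-L}],\quad 0\le i<L,
\]
where $F_L$ is a deterministic function of $L$ variables. The forecasts $\eta^L_i$ are mostly of size $L^{-\theta}$, with $\theta=1/2-d$, and they vary slowly in $i$. The difficulty is that the vanishing of the $k-1$ numbers $F'(0),\dots,F^{(k-1)}(0)$ has to produce cancellations in all $L$ directions. We resolve it by induction on the order. Suppose that at every scale $L$ the function $F_L$ oscillates by $O(L^{-m\theta})$ on such slowly varying vectors. Then, up to an error $O(L^{-(m+1)\theta})$, it depends only on the coordinate $\eta_0^L$ (Lemma~\ref{lem:local}). The remaining function of one variable can be recovered from $F$.

Our results are as follows.
\begin{itemize}
\item An expansion of $\EE[Y_0\mid\cF_{-L}]$ for observables of any rank, with a polynomial error bound (Theorem~\ref{thm:expansion}).
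\item Functional limit theorems in the Hermite, boundary and Brownian regimes, and exact covariance asymptotics in the Hermite regime (Theorem~\ref{thm:limit}).
\item Explicit ranks for the LARCH model, where every rank occurs, and for the squared returns of the quadratic ARCH model (Section~\ref{sec:case}).
\item Limit laws for the sample kurtosis and for the empirical process (Section~\ref{sec:app}).
\end{itemize}
We assume that $Q$ is smooth and that the equation is a contraction in $L^p$ for an explicit $p$. We do not claim that this moment condition is optimal.

\subsection*{Related works and literature review}

For Gaussian sequences, the non-central limit theorem is due to Dobrushin and Major \cite{DM79} and Taqqu \cite{Taq79}, and the central one to Breuer and Major \cite{BM83}. Linear processes were treated by Surgailis \cite{Sur82}, Avram and Taqqu \cite{AT87} and Ho and Hsing \cite{HH97}, and empirical processes in \cite{DT89,HH96}. From this theory we take the reduction to multilinear forms and their approximation by step kernels; see the monograph \cite{GKS12}.

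For the LARCH model, Giraitis, Robinson and Surgailis \cite{GRS00} obtained covariance asymptotics and fractional Brownian limits for integer powers of $r_t$. The extension to smooth functions in \cite{BH03} is the closest predecessor of our work. Doukhan, Grublyt\.e and Surgailis \cite{DGS16} proved existence for Lipschitz $Q$ and a fractional Brownian limit for $X$ itself. They also obtained such a limit for $r_t^2$ when $Q(x)=\sqrt{c^2+(a+x)^2}$; it degenerates in the symmetric case $a=0$. All these results concern rank one. A non-Gaussian limit for the squares of a bilinear model with long memory in the conditional mean appears in \cite{GS02}. First-order fluctuations of nonlinear functions of the stochastic heat equation, a related problem, are studied in \cite{GL20}.

Several tools in the proof come from elsewhere. The two-parameter family of forecasts, with the terminal time frozen, is used for Volterra equations in continuous time by Viens and Zhang \cite{VZ19} and by Cuchiero, Hager, Pachschw\"oll and Pelizzari \cite{CHPP26}. The sums $U^{(k)}$ are discrete analogues of those iterated integrals in \cite{CHPP26} in which every kernel is evaluated at the terminal time. Bounding the non-local part of $F_L$ from small scales upward, while fixing its local part by a condition at infinite scale, is the scheme of Polchinski's flow equation \cite{Pol84}. A scale-dependent mean under constant forcing also plays a central role in \cite{DG22}. The resampling of one innovation is Wu's coupling \cite{Wu05}.

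\subsection{Notation}

We put $\theta=1/2-d$ and $\cF_t=\sigma(\eps_s:s\le t)$, and we write $\cP_t=\EE[\,\cdot\mid\cF_t]-\EE[\,\cdot\mid\cF_{t-1}]$. The norm of $L^\nu$ is $\|\cdot\|_\nu$. We set $b_j=0$ for $j\le0$ and $\|b\|^2=\sum_jb_j^2$. The vector with all entries equal to one is $\one$, and finite vectors are extended by zero when convenient. For a sequence $v$ we write
\[
w_i=(1+i)^{-1-2\theta},\qquad (w\star v)_i=\sum_{s\ge i}w_{s-i}v_s,\qquad i\geq0.
\]
Then $b_j^2\le Cw_j$, and $w\star(w\star v)\le C\,w\star v$ for $v\ge0$. We often use Rio's inequality \cite[Theorem~2.1]{Rio09}: martingale differences $\xi_s$ satisfy
\begin{equation}\label{eq:rio}
\Big\|\sum_s\xi_s\Big\|_\nu^2\le(\nu-1)\sum_s\|\xi_s\|_\nu^2,\qquad\nu\ge2.
\end{equation}
Constants $C$ may change from line to line, but never depend on the scales $\ell,L,J,N$ or on the forcing $h$. The symbol $\Rightarrow$ denotes convergence in law, in $D[0,1]$ for processes.

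\section{Forced equations and iterated sums}\label{sec:prelim}

This section introduces the ingredients of \eqref{eq:intro}: the function $F$, the conditional expectations that link it to the process, and the sums $U^{(k)}$. The proofs of the lemmas are collected in Appendix~\ref{sec:proofs}.

\subsection{The model and its forced version}

Let $n_*=\lfloor1/(1-2d)\rfloor+1$, so that $(n_*-1)\theta\le1/2<n_*\theta$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
Fix integers $2\le n\le n_*$ and $q\ge1$, and put $p=2(n+q)$.
\begin{itemize}
\item[(i)] $b_j\sim\beta j^{d-1}$ with $\beta>0$, and $|b_{j+1}-b_j|\le Cj^{d-2}$.
\item[(ii)] $Q\in C^n(\RR)$, the derivatives $Q',\dots,Q^{(n)}$ are bounded, and $Q(0)\ne0$.
\item[(iii)] $\eps_0\in L^p$ and $(p-1)\|\eps_0\|_p^2\,\|Q'\|_\infty^2\,\|b\|^2<1$.
\item[(iv)] $Y_t=\Phi(X_t,\eps_t)$ belongs to $L^2$, and $f(x):=\EE\,\Phi(x,\eps_0)$ is of class $C^n$ with
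\[
[f]:=\max_{0\le j\le n}\ \sup_{x\in\RR}\frac{|f^{(j)}(x)|}{(1+|x|)^q}<\infty .
\]
\end{itemize}
\end{assumption}

Condition (i) holds for $b_j=\beta j^{d-1}$ and for positive multiples of the coefficients of $(1-z)^{-d}$. Condition (iii) is a contraction condition of the type used in \cite{DGS16}. In (iv) only the average $f$ has to be smooth, so $\Phi$ may be discontinuous.

\begin{definition}
For $L\in\NN\cup\{\infty\}$ and a bounded deterministic forcing $h=(h_i)_{0\le i<L}$, let $x=x^L(h)$ solve
\begin{equation}\label{eq:forced}
x_i=h_i+\sum_{i<s<L}b_{s-i}\,\eps_{-s}Q(x_s),\qquad0\le i<L.
\end{equation}
We set $F_L(h)=\EE f(x^L_0(h))$, and we call $F(y)=F_\infty(y\one)$ the \emph{response function}.
\end{definition}

The index $i$ is a lag, so $x_i$ is the state at time $-i$. For finite $L$, equation \eqref{eq:forced} is a recursion. For $L=\infty$, consider the sequences for which $x_i$ is $\cF_{-i-1}$-measurable and $\sup_i\|x_i\|_p<\infty$. By \eqref{eq:rio} and (iii) the right-hand side is a strict contraction on this space, and $x^\infty(h)$ is its fixed point. If $h=y\one$, Picard iteration shows that the fixed point comes from a stationary causal function of $\eps$, namely the solution of
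\[
X^y_t=y+\sum_{j\ge1}b_j\eps_{t-j}Q(X^y_{t-j}).
\]
Thus $F(y)=\EE f(X_0^y)$, and $X=X^0$ is the solution of \eqref{eq:model} that we study. We write $\mu=\EE Y_0=F(0)$ and $\sigma^2=\EE r_0^2$. Note that $\sigma>0$, because $Q(0)\neq0$.

We measure forcings by the norm
\[
|h|_w=\Big(\sum_{i}w_i|h_i|^{2n}\Big)^{1/(2n)}.
\]
Since $w$ is summable, $\sum_iw_i|h_i|^{2j}\le C|h|_w^{2j}$ for $1\leq j\le n$.

\begin{lemma}\label{lem:stab}
For $L\le\infty$ and bounded $h,h'$,
\begin{equation}\label{eq:stab}
\|x^L_i(h)\|_p^2\le C\big(1+(w\star h^2)_i\big),\qquad
\|x^L_i(h)-x^L_i(h')\|_p^2\le C\big(w\star(h-h')^2\big)_i .
\end{equation}
For $L<\infty$ we have $F_L\in C^n(\RR^L)$, and
\begin{equation}\label{eq:apriori}
|D^jF_L(h)[g,\dots,g]|\le C[f]\,(1+|h|_w)^q\,|g|_w^j,\qquad0\le j\le n.
\end{equation}
\end{lemma}

\subsection{Forecasts and the norm at scale $L$}

For $1\le\ell<L\le\infty$, the lags $s\ge\ell$ enter the first $\ell$ equations of \eqref{eq:forced} through the vector
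\[
\eta^{\ell,L}_i(h)=\sum_{\ell\le s<L}b_{s-i}\,\eps_{-s}Q(x^L_s(h)),\qquad0\le i<\ell .
\]
It is $\cF_{-\ell}$-measurable, and hence independent of $\eps_{-1},\dots,\eps_{-\ell+1}$. With $h$ restricted to its first $\ell$ coordinates on the right, this gives
\begin{equation}\label{eq:flow}
\EE\big[f(x_0^L(h))\mid\cF_{-\ell}\big]=F_\ell\big(h+\eta^{\ell,L}(h)\big).
\end{equation}
Put $\eta^\ell(y)=\eta^{\ell,\infty}(y\one)$ and $\eta^\ell=\eta^\ell(0)$. Then $\eta_i^\ell=\EE[X_{-i}\mid\cF_{-\ell}]$, and
\begin{equation}\label{eq:cond}
\EE[Y_0\mid\cF_{-\ell}]=F_\ell(\eta^\ell),\qquad F(y)=\EE F_\ell\big(y\one+\eta^\ell(y)\big).
\end{equation}
The next norm records both the size of such a vector and its slow variation.

\begin{definition}
For finite $L$ and $h\in\RR^L$ let
\[
\sN_L(h)=|h|_w+\Big(L^{3/2}\sum_{1\le i<L}i^{-5/2}(h_i-h_0)^2\Big)^{1/2}.
\]
\end{definition}

In particular, $|h_0|\le|h|_w\le\sN_L(h)$ and $\sN_L(y\one)\le C|y|$.

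\begin{lemma}\label{lem:far}
Let $(\xi_s)_{s\ge\ell}$ be martingale differences in the order of decreasing $s$. Suppose that $\|\xi_s\|_p^2\le A^2+(w\star v)_s$, where $v\ge0$ is bounded and $v_u=0$ for $u<2\ell$. Then the vector $\eta_i=\sum_{s\ge\ell}b_{s-i}\xi_s$, $0\le i<\ell$, satisfies
\[
\|\sN_\ell(\eta)\|_p^2\le C\Big(A^2\ell^{-2\theta}+\sum_uw_uv_u\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:cons}
The following statements hold.
\begin{itemize}
\item[(a)] For $|y|\le1$ we have $\|\sN_L(\eta^L(y))\|_p\le CL^{-\theta}$ and $\|\sN_L(\eta^L(y)-\eta^L)\|_p\le C|y|L^{-\theta}$.
\item[(b)] On $[-1,1]$ the function $F$ is of class $C^{n-1}$ and $F^{(n-1)}$ is Lipschitz. All these derivatives and the Lipschitz constant are bounded by $C[f]$.
\item[(c)] For each $J\ge1$ there is a stationary sequence of $(\cF_t)$-martingale differences $r^{(J)}_t$, each a function of $\eps_{t-J+1},\dots,\eps_t$, such that $\|r_t-r_t^{(J)}\|_p\le CJ^{-\theta}$.
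\item[(d)] Let $L\ge2$ and $\ell=\lfloor L/2\rfloor$, and obtain $\tilde\eta^\ell$ from $\eta^\ell$ by replacing $\eps_{-L}$ with an independent copy. Then $\|\sN_\ell(\eta^\ell-\tilde\eta^\ell)\|_p\le CL^{-\theta-1/2}$.
\end{itemize}
\end{lemma}

\begin{definition}
For $1\le k\le n-1$, we say that $Y$ has \emph{rank} $k$ if $F^{(k)}(0)\neq0$ and $F^{(j)}(0)=0$ for $1\le j<k$.
\end{definition}

For constant $Q$ we have $X^y=y+X$, and this is the power rank of \cite{HH97}.

\subsection{Iterated sums}

For a square summable function $g$ on increasing $k$-tuples of integers, with $\ell^2$ norm $\|g\|$, put
\[
I_k(g)=\sum_{s_1<\dots<s_k}g(s_1,\dots,s_k)\,r_{s_1}\cdots r_{s_k}.
\]
We write $I_k^{(J)}(g)$ for the same sum with $r^{(J)}$ in place of $r$. Let $W$ be a two-sided Brownian motion.

\begin{lemma}\label{lem:iter}
Let $1\leq k\le n$, so that $p/k>2$.
\begin{itemize}
\item[(a)] $\|I_k(g)\|_{p/k}\le C\|g\|$ and $\|I_k(g)-I_k^{(J)}(g)\|_{p/k}\le CJ^{-\theta}\|g\|$.
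\item[(b)] If $g$ vanishes unless $s_{l+1}-s_l\ge J$ for all $l$, then $\EE\, I_k^{(J)}(g)^2=\|r_0^{(J)}\|_2^{2k}\,\|g\|^2$.
\item[(c)] Extend kernels $g_N$ by zero to $\ZZ^k$, and suppose that $N^{k/2}g_N(\lceil Nx_1\rceil,\dots,\lceil Nx_k\rceil)$ converges in $L^2(\RR^k)$ to a function $g_\infty$. Then
\[
I_k(g_N)\Rightarrow\sigma^k\int_{x_1<\dots<x_k}g_\infty(x)\dd W_{x_1}\cdots\dd W_{x_k}.
\]
This holds jointly for finitely many such sequences, of possibly different orders, and the covariances converge as well.
\end{itemize}
\end{lemma}

The sums $U_t^{(k)}$ in \eqref{eq:intro} are of the form $I_k(g)$. Their forecasts are close to the Hermite polynomials defined by $e^{zx-vz^2/2}=\sum_j\He_j(x;v)z^j/j!$.

\begin{lemma}\label{lem:hermite}
Let $v_L=\sigma^2\sum_{s\ge L}b_s^2$. For $1\le j\le n$,
\[
\big\|\,j!\,\EE[U_0^{(j)}\mid\cF_{-L}]-\He_j(\eta_0^L;v_L)\big\|_2\le CL^{-j\theta-\theta/2}.
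\]
\end{lemma}

\section{Expansions and limit theorems}\label{sec:main}

\subsection{Expansion of conditional expectations}

All our limit theorems follow from the next result.

\begin{theorem}\label{thm:expansion}
Let $1\le k\le n$, and suppose that $F^{(j)}(0)=0$ for $1\le j<k$. Then, for all $L\ge1$,
\begin{equation}\label{eq:decay}
\|\EE[Y_0\mid\cF_{-L}]-\mu\|_2\le C[f]L^{-k\theta},\qquad\|\cP_{-L}Y_0\|_2\le C[f]L^{-k\theta-1/2}.
\end{equation}
If $k\le n-1$, then $R_t=Y_t-\mu-F^{(k)}(0)U_t^{(k)}$ satisfies
\begin{equation}\label{eq:reduction}
\|\EE[R_0\mid\cF_{-L}]\|_2\le C[f]L^{-k\theta-\theta/2}.
\end{equation}
The constant $C$ does not depend on the observable.
\end{theorem}

By linearity we may take $[f]\le1$. We argue by induction on the following property, for $1\le m\le n$:
\begin{equation}\tag{$S_m$}
|F_L(h)-\mu|\le CL^{-m\theta}\qquad\text{for all finite $L$ and all $h$ with }\sN_L(h)\le L^{-\theta}.
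\end{equation}
An elementary lemma extends bounds of this kind beyond the small ball.

\begin{lemma}\label{lem:extra}
Let $\sN$ be a norm on $\RR^L$, let $0<\delta\le1$ and $m\geq1$, and let $\Theta\in C^m(\RR^L)$. Suppose that $|\Theta(h)|\le A\delta^m$ for $\sN(h)\le\delta$, and that $|D^m\Theta(h)[g,\dots,g]|\le A(1+\sN(h))^q\sN(g)^m$ for all $h,g$. Then, with $C$ depending only on $m$ and $q$,
\begin{align*}
|\Theta(h)|&\le CA\,(\delta+\sN(h))^m(1+\sN(h))^q,\\
|D\Theta(h)[g]|&\le CA\,(\delta+\sN(h))^{m-1}(1+\sN(h))^q\,\sN(g).
\end{align*}
\end{lemma}

\begin{proof}
By Taylor's formula, the Taylor polynomial of $\Theta$ at $0$ of degree $m-1$ is bounded by $CA\delta^m$ on the ball of radius $\delta$. Restricting it to lines through $0$ gives $|D^j\Theta(0)[g,\dots,g]|\le CA\delta^{m-j}\sN(g)^j$ for $j<m$. By polarization, the symmetric multilinear forms $D^j\Theta(0)$ and $D^m\Theta(h)$ have norms at most $CA\delta^{m-j}$ and $CA(1+\sN(h))^q$, respectively. Now expand $\Theta$ and $D\Theta$ at $0$, with remainders involving $D^m\Theta$.
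\end{proof}

Suppose that $(S_m)$ holds. By \eqref{eq:apriori}, the lemma applies to $\Theta=F_\ell-\mu$ with $\delta=\ell^{-\theta}$. Let $\zeta,\zeta'$ be random vectors in $\RR^\ell$ such that $\|\sN_\ell(\zeta)\|_p$ and $\|\sN_\ell(\zeta')\|_p$ are $O(\ell^{-\theta})$. Since $2(m+q)\le p$, H\"older's inequality gives
\begin{equation}\label{eq:lip}
\|F_\ell(\zeta)-\mu\|_2\le C\ell^{-m\theta},\qquad
\|F_\ell(\zeta)-F_\ell(\zeta')\|_2\le C\ell^{-(m-1)\theta}\,\|\sN_\ell(\zeta-\zeta')\|_p .
\end{equation}

The following lemma is the key step. It shows that the dependence of $F_L$ on the differences $h_i-h_0$ is one order smaller than $(S_m)$ suggests.

\begin{lemma}\label{lem:local}
Suppose that $(S_m)$ holds for some $m\le n-1$. Then
\[
|F_L(h)-F_L(h_0\one)|\le CL^{-(m+1)\theta}\qquad\text{whenever }\sN_L(h)\le L^{-\theta}.
\]
\end{lemma}

\begin{proof}
We flatten $h$ one dyadic block at a time. Let $h^j_i=h_0$ for $i<2^j$, and $h^j_i=h_i$ otherwise. Then $h^0=h$, and $h^j=h_0\one$ once $2^j\ge L$. We shall use that $m\theta\le(n_*-1)\theta\le1/2$.

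The vectors $h^0$ and $h^1$ differ only at $i=1$, by at most $L^{-3/4-\theta}$. Hence \eqref{eq:apriori} gives $|F_L(h^0)-F_L(h^1)|\le CL^{-3/4-\theta}\le CL^{-(m+1)\theta}$.

Now let $j\ge1$ with $2^j<L$, and put $\ell=2^{j-1}$. Both $h^j$ and $h^{j+1}$ equal $h_0$ on $[0,2\ell)$, and they differ only on $B=[2\ell,4\ell)\cap[0,L)$. By \eqref{eq:flow},
\[
F_L(h^j)-F_L(h^{j+1})=\EE\big[F_\ell(h_0\one+\eta)-F_\ell(h_0\one+\eta')\big],
\]
where $\eta=\eta^{\ell,L}(h^j)$ and $\eta'=\eta^{\ell,L}(h^{j+1})$. By the first bound in \eqref{eq:stab} and $|h_0|\le1$, Lemma~\ref{lem:far} applies to both vectors with $A=C$ and $v_u=Ch_u^2\,1_{\{u\ge2\ell\}}$. We have $\sum_uw_uv_u\le C|h|_w^2\le C\ell^{-2\theta}$, and also $|h_0|\le\ell^{-\theta}$. So both arguments of $F_\ell$ are admissible in \eqref{eq:lip}.

By the second bound in \eqref{eq:stab}, Lemma~\ref{lem:far} applies to $\eta-\eta'$ with $A=0$ and $v_u=C(h_u-h_0)^2\,1_B(u)$. The definition of $\sN_L$ then gives
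\[
\|\sN_\ell(\eta-\eta')\|_p^2\le C\ell^{-1-2\theta}\sum_{u\in B}(h_u-h_0)^2\le C\ell^{-2\theta}(\ell/L)^{3/2}L^{-2\theta}.
\]
Inserting this in \eqref{eq:lip}, we find
\[
|F_L(h^j)-F_L(h^{j+1})|\le C\ell^{-m\theta}(\ell/L)^{3/4}L^{-\theta}.
\]
Since $m\theta<3/4$, the sum over dyadic $\ell<L$ is at most $CL^{-(m+1)\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
\emph{Step 1: $(S_1)$ holds.} By \eqref{eq:cond} we have $\mu=\EE F_L(\eta^L)$. For $\sN_L(h)\le L^{-\theta}$, the bound \eqref{eq:apriori} and Lemma~\ref{lem:cons}(a) give
\[
|F_L(h)-\mu|\le C\,\EE\big[(1+|\eta^L|_w)^q\,|h-\eta^L|_w\big]\le CL^{-\theta}.
\]

\emph{Step 2: the induction.} Let $m\le n-1$. Suppose that $(S_m)$ holds and that $F^{(j)}(0)=0$ for $1\le j<m$. Let $P_L$ be the Taylor polynomial at $0$, of degree $m$, of the function $y\mapsto F_L(y\one)$, and put $\Theta(h)=F_L(h)-P_L(h_0)$. By Lemma~\ref{lem:local} and \eqref{eq:apriori}, we have $|\Theta(h)|\le CL^{-(m+1)\theta}$ for $\sN_L(h)\le L^{-\theta}$. Moreover $D^{m+1}\Theta=D^{m+1}F_L$. Hence Lemma~\ref{lem:extra} yields, for all $h$,
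\begin{equation}\label{eq:onevar}
|F_L(h)-P_L(h_0)|\le C\,(L^{-\theta}+\sN_L(h))^{m+1}(1+\sN_L(h))^q .
\end{equation}

It remains to identify $P_L$. On polynomials of degree at most $m$, define
\[
T_LP(y)=\EE P(y+\eta_0^L),\qquad|P|_{(L)}=\max_{|y|\le L^{-\theta}}|P(y)|.
\]
In the basis $(L^\theta y)^j$, $0\le j\le m$, the matrix of $T_L$ is triangular with unit diagonal. Its entries are bounded uniformly in $L$, because $\|\eta_0^L\|_p\le CL^{-\theta}$. Therefore
\begin{equation}\label{eq:invert}
|P|_{(L)}\le C|T_LP|_{(L)},\qquad\|P(\eta_0^L)\|_2\le C|P|_{(L)}.
\end{equation}
For $|y|\le L^{-\theta}$ we use, in turn, \eqref{eq:cond}, then \eqref{eq:lip} with Lemma~\ref{lem:cons}(a), and then \eqref{eq:onevar}:
\begin{align*}
F(y)=\EE F_L\big(y\one+\eta^L(y)\big)&=\EE F_L(y\one+\eta^L)+O\big(L^{-(m-1)\theta}|y|L^{-\theta}\big)\\
&=T_LP_L(y)+O(L^{-(m+1)\theta}).
\end{align*}
Expanding $F$ by Lemma~\ref{lem:cons}(b), we obtain
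\begin{equation}\label{eq:ident}
\Big|T_LP_L-\mu-\frac{F^{(m)}(0)}{m!}\,y^m\Big|_{(L)}\le CL^{-(m+1)\theta}.
\end{equation}
If also $F^{(m)}(0)=0$, then \eqref{eq:invert} gives $|P_L-\mu|_{(L)}\le CL^{-(m+1)\theta}$, since $T_L$ fixes constants. Together with \eqref{eq:onevar}, this is $(S_{m+1})$. By induction, the hypothesis of the theorem implies $(S_k)$.

\emph{Step 3: proof of \eqref{eq:decay}.} The first bound follows from \eqref{eq:cond} and \eqref{eq:lip}, and it implies the second one for $L=1$. For $L\ge2$, in the notation of Lemma~\ref{lem:cons}(d),
\[
\cP_{-L}Y_0=\EE\big[F_\ell(\eta^\ell)-F_\ell(\tilde\eta^\ell)\mid\cF_{-L}\big].
\]
By \eqref{eq:lip}, its $L^2$ norm is at most $CL^{-(k-1)\theta}L^{-\theta-1/2}$.

\emph{Step 4: proof of \eqref{eq:reduction}.} For $k\le n-1$, the bounds \eqref{eq:onevar} and \eqref{eq:ident} hold with $m=k$. Since $\EE U_0^{(j)}=0$, Lemma~\ref{lem:hermite} shows that $|\EE\He_j(\eta_0^L;v_L)|\le CL^{-j\theta-\theta/2}$ for $1\le j\le k$. The identity $\He_k(y+x;v)=\sum_j\binom kjy^{k-j}\He_j(x;v)$ then gives
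\[
|T_L\He_k(\,\cdot\,;v_L)-y^k|_{(L)}\le CL^{-k\theta-\theta/2}.
\]
Combining this with \eqref{eq:ident} and \eqref{eq:invert}, we get
\[
\Big\|P_L(\eta_0^L)-\mu-\frac{F^{(k)}(0)}{k!}\He_k(\eta_0^L;v_L)\Big\|_2\le CL^{-k\theta-\theta/2}.
\]
By \eqref{eq:cond}, \eqref{eq:onevar} and $2(k+1+q)\le p$, we may replace $P_L(\eta_0^L)$ by $\EE[Y_0\mid\cF_{-L}]$. By Lemma~\ref{lem:hermite}, we may replace $\He_k(\eta_0^L;v_L)/k!$ by $\EE[U_0^{(k)}\mid\cF_{-L}]$.
\end{proof}

\subsection{Limit theorems for partial sums}

For $k\theta<1/2$, the Hermite process of order $k$ is
\[
Z_k(\tau)=\int_{x_1<\dots<x_k}\Big(\int_0^\tau\prod_{l=1}^k(u-x_l)_+^{d-1}\dd u\Big)\dd W_{x_1}\cdots\dd W_{x_k}.
\]
Up to constant factors, $Z_1$ is a fractional Brownian motion and $Z_2$ is the Rosenblatt process. With $\mathrm B$ the beta function, we put
\[
S_N(\tau)=\sum_{t=1}^{\lfloor N\tau\rfloor}(Y_t-\mu),\qquad\lambda=\sigma^2\beta^2\,\mathrm B(d,1-2d),\qquad c_k=\frac{F^{(k)}(0)^2\lambda^k}{k!}.
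\]

\begin{theorem}\label{thm:limit}
Under Assumption~\ref{ass} the following holds.
\begin{itemize}
\item[(i)] If $Y$ has rank $k$ and $k(1-2d)<1$, then, with $H=1-k\theta$,
\[
N^{-H}S_N\Rightarrow F^{(k)}(0)(\beta\sigma)^kZ_k,\qquad\Cov(Y_0,Y_L)\sim c_kL^{-k(1-2d)}.
\]
The convergence is joint for finitely many such observables, with the same $W$.
\item[(ii)] If $Y$ has rank $k$ and $k(1-2d)=1$, then $(N\log N)^{-1/2}S_N\Rightarrow\sqrt{2c_k}\,W$.
\item[(iii)] If $n=n_*$ and $F^{(j)}(0)=0$ for all $1\le j\le n_*-1$, then $s^2=\sum_{L\in\ZZ}\Cov(Y_0,Y_L)$ converges absolutely, and $N^{-1/2}S_N\Rightarrow sW$.
\end{itemize}
\end{theorem}

For $n=n_*$ the three cases cover every observable. For an observable of rank $k$, the assumption is needed only with $n=k+1$. We pass from conditional expectations to sums by a standard martingale decomposition.

\begin{lemma}\label{lem:max}
Let $R_t$ be a stationary causal function of $\eps$. Suppose that $\|R_0\|_2\le A$ and $\|\EE[R_0\mid\cF_{-L}]\|_2\le AL^{-\alpha}$ for $L\ge1$, where $\alpha>0$ and $\alpha\ne1/2$. Then
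\[
\Big\|\max_{M\le N}\Big|\sum_{t=1}^MR_t\Big|\Big\|_2\le C_\alpha A\,N^{\max(1-\alpha,1/2)}.
\]
\end{lemma}

\begin{proof}
Write $R_t=\EE[R_t\mid\cF_{t-N}]+\sum_{j=0}^{N-1}\cP_{t-j}R_t$. The first term contributes at most $AN^{1-\alpha}$. For fixed $j$ the terms $\cP_{t-j}R_t$ are martingale differences, so by Doob's inequality they contribute at most $2\sqrt N\|\cP_{-j}R_0\|_2$. Finally, orthogonality gives $\sum_{2^l\le j<2^{l+1}}\|\cP_{-j}R_0\|_2\le2^{l/2}A\,2^{-l\alpha}$, and we sum over $2^l<N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\emph{Step 1: case (iii).} By \eqref{eq:decay} with $k=n_*$, we have $\sum_{L\geq0}\|\cP_{-L}Y_0\|_2<\infty$. For a square integrable causal function of an i.i.d.\ sequence, this condition implies that the covariances are absolutely summable and that the invariance principle holds with variance $s^2$ \cite[Theorem~3]{Wu05}.

\emph{Step 2: reduction and tightness.} In cases (i) and (ii), write $U_t=U_t^{(k)}$. By \eqref{eq:reduction} and Lemma~\ref{lem:max},
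\begin{equation}\label{eq:sumred}
\Big\|\max_{M\le N}\Big|\sum_{t=1}^MR_t\Big|\Big\|_2=
\begin{cases}O(N^{H-\delta})\ \text{ for some }\delta>0&\text{in case (i)},\\O(N^{1/2})&\text{in case (ii)}.\end{cases}
\end{equation}
So it suffices to study $\sum_{t=1}^TU_t=I_k(g_T)$, where $g_T(s)=\sum_{t=1}^T\prod_lb_{t-s_l}$. Put
\[
\bar\gamma(u)=\sum_j|b_jb_{j+u}|\le C(1+u)^{-2\theta},\qquad u\geq0.
\]
Then $\|g_T\|^2\le\sum_{t,t'\le T}\bar\gamma(|t-t'|)^k$. By Lemma~\ref{lem:iter}(a), the norm $\|I_k(g_T)\|_{p/k}$ is at most $CT^H$ in case (i), and at most $C\sqrt{T\log(T+1)}$ in case (ii). Since $H>1/2$ in case (i) and $p/k>2$, stationarity and the moment criterion \cite[Theorem~13.5]{Bil99} reduce both limit theorems to finite-dimensional distributions.

\emph{Step 3: the limit in case (i).} Let $\varphi_N(u,x)=N^{1-d}b_{\lceil Nu\rceil-\lceil Nx\rceil}$. Then $|\varphi_N(u,x)|\le C(u-x)_+^{d-1}$, and $\varphi_N(u,x)\to\beta(u-x)_+^{d-1}$ for $u\ne x$. On the set where $\lceil Nx_1\rceil<\dots<\lceil Nx_k\rceil$,
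\[
N^{k/2-H}g_{\lfloor N\tau\rfloor}(\lceil Nx_1\rceil,\dots,\lceil Nx_k\rceil)=\int_0^{\lfloor N\tau\rfloor/N}\prod_{l=1}^k\varphi_N(u,x_l)\dd u .
\]
The function $\int_0^\tau\prod_l(u-x_l)_+^{d-1}\dd u$ has squared $L^2(\RR^k)$ norm $\mathrm B(d,1-2d)^k\int_{[0,\tau]^2}|u-u'|^{-2k\theta}\dd u\dd u'$, which is finite. Dominated convergence, first in $u$ and then in $x$, shows that the rescaled kernels converge in $L^2$ to $\beta^k$ times the kernel of $Z_k(\tau)$. Lemma~\ref{lem:iter}(c) now gives the joint convergence.

\emph{Step 4: the covariance in case (i).} Fix $\delta\in(0,1)$ and put $J=\lceil\delta L\rceil$. Then
\[
\Cov(Y_0,Y_L)=\sum_{j=0}^{J-1}\EE[\cP_{-j}Y_0\,\cP_{-j}Y_L]+\Cov\big(\EE[Y_0\mid\cF_{-J}],\EE[Y_L\mid\cF_{-J}]\big).
\]
By \eqref{eq:decay}, for large $L$ the sum is at most $C\delta^{1/2-k\theta}L^{-2k\theta}$ in absolute value, with $C$ independent of $\delta$. By \eqref{eq:decay} and \eqref{eq:reduction}, we may replace $Y$ by $F^{(k)}(0)U$ in the last term, at a cost $o(L^{-2k\theta})$. The variable $L^{k\theta}\EE[U_t\mid\cF_{-J}]$ is an iterated sum with kernel $L^{k\theta}\prod_lb_{t-s_l}1_{\{s_k\le-J\}}$. For $t=0$ and $t=L$, Lemma~\ref{lem:iter}(c) applies to it with $N=L$, again by dominated convergence. Hence $L^{2k\theta}$ times the last term converges to
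\[
\frac{F^{(k)}(0)^2}{k!}\Big(\sigma^2\beta^2\int_\delta^\infty x^{d-1}(1+x)^{d-1}\dd x\Big)^k .
\]
As $\delta\to0$, this tends to $c_k$.

\emph{Step 5: the limit in case (ii).} Here $k\ge2$ and $2k\theta=1$. For a set $A$ of increasing $k$-tuples of positive lags, let $g_{T,A}$ be the kernel of $\sum_{t=1}^T\sum_{j\in A}\prod_lb_{j_l}r_{t-j_l}$. Then
\[
\|g_{T,A}\|^2=\sum_{t,t'\le T}\gamma_A(|t-t'|),\qquad\gamma_A(u)=\sum_{j\in A,\ j+u\one\in A}\ \prod_{l=1}^kb_{j_l}b_{j_l+u},
\]
and $|\gamma_A(u)|\le\bar\gamma(u)^k\le C/(1+u)$. The sum of $\prod_l|b_{j_l}b_{j_l+u}|$ over all $k$-tuples that have two entries at distance less than $J$ is at most
\begin{equation}\label{eq:diag}
C\bar\gamma(u)^{k-2}J\sum_jb_j^2b_{j+u}^2\le CJ(1+u)^{-1-2d}.
\end{equation}
We also have $\sum_jb_jb_{j+u}\sim\lambda\sigma^{-2}u^{-2\theta}$. Taking for $A$ the set of all increasing tuples, and using \eqref{eq:diag} with $J=1$ for the diagonals, we obtain
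\begin{equation}\label{eq:logvar}
\sigma^{2k}\|g_T\|^2\sim\frac{2\lambda^k}{k!}\,T\log T .
\end{equation}

Now put $J=\lceil\log N\rceil$ and $K=\lfloor N/\log^2N\rfloor$. Let $A_N$ consist of the tuples with $j_k\le K$ and with all gaps at least $J$. If every tuple in $A$ has a gap less than $J$, then \eqref{eq:diag} and the bound $C/(1+u)$ give $\sum_u|\gamma_A(u)|\le C(1+\log J)$. If every tuple in $A$ has $j_k>K$, then $|\gamma_A(u)|\le C\bar\gamma(u)^{k-1}\max(K,u)^{-2\theta}$, and so $\sum_{u\le N}|\gamma_A(u)|\le C(1+\log(N/K))$. Hence, for large $N$,
\begin{equation}\label{eq:trunc}
\|g_T-g_{T,A_N}\|^2\le CT\log\log N,\qquad T\le N.
\end{equation}

Define $\tilde U_t=\sum_{j\in A_N}\prod_lb_{j_l}r^{(J)}_{t-j_l}$. This is a centred, stationary, $(K+J)$-dependent sequence. By \eqref{eq:trunc} and Lemma~\ref{lem:iter}(a), uniformly in $T\le N$,
\[
\Big\|\sum_{t=1}^T(U_t-\tilde U_t)\Big\|_2=o\big(\sqrt{N\log N}\big),\qquad\Big\|\sum_{t=1}^T\tilde U_t\Big\|_{p/k}\le C\sqrt{T\log N}.
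\]
Let $M=\lfloor N/\log N\rfloor$. By Lemma~\ref{lem:iter}(b), \eqref{eq:logvar} and \eqref{eq:trunc}, the variance of $\sum_{t=1}^M\tilde U_t$ is asymptotic to $(2\lambda^k/k!)M\log N$.

Cut time into long blocks of length $M$, separated by short blocks of length $K+J=o(M)$. The sums over short blocks are independent, and their total variance is $O((N/M)K\log N)=o(N\log N)$. An incomplete block has variance $O(M\log N)=o(N\log N)$. The sums over long blocks are i.i.d., and their Lyapunov ratio of order $p/k$ is $O((M/N)^{p/(2k)-1})$, which tends to zero. Thus the finite-dimensional distributions of $(N\log N)^{-1/2}\sum_{t\le N\tau}U_t$ converge to those of $(2\lambda^k/k!)^{1/2}W$.
\end{proof}

\subsection{Case study: LARCH and quadratic ARCH}\label{sec:case}

In the two standard models the response function can be computed.

\begin{corollary}\label{cor:larch}
Let $Q(x)=a+x$ with $a\ne0$, and assume (i) and (iii) of Assumption~\ref{ass}. Let $Y_t=\phi(r_t)$, where $\phi\in C^n(\RR)$ and $[\phi]<\infty$. Then Theorem~\ref{thm:limit} applies with
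\begin{equation}\label{eq:larch}
F^{(j)}(0)=a^{-j}\,\EE\big[r_0^j\,\phi^{(j)}(r_0)\big].
\end{equation}
Moreover, for each $1\leq k\le n-1$ there is $\phi\in C_c^\infty(\RR)$ of rank exactly $k$.
\end{corollary}

\begin{proof}
The function $f(x)=\EE\phi((a+x)\eps_0)$ satisfies Assumption~\ref{ass}(iv). By linearity and uniqueness, $a+X^y_t=(1+y/a)(a+X_t)$. Hence $F(y)=\EE\phi((1+y/a)r_0)$, which gives \eqref{eq:larch}.

For the last claim it suffices to show that the functionals in \eqref{eq:larch}, $1\le j\le k$, are linearly independent on $C_c^\infty(\RR\setminus\{0\})$. In the variable $\log|x|$, the operator $x^j\partial_x^j$ has constant coefficients and order $j$. A nontrivial linear relation would therefore say that the law of $\log|r_0|$, restricted to either sign of $r_0$, solves a nontrivial linear differential equation with constant coefficients. Taking Fourier transforms shows that a finite measure with this property is zero. Then $r_0=0$ almost surely, which contradicts $\sigma>0$.
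\end{proof}

For $j=1$, formula \eqref{eq:larch} is the coefficient found in \cite{BH03}. The same proof applies to functions of the volatility $a+X_t$.

\begin{example}\label{ex:qarch}
Let $Q(x)=\sqrt{c^2+(a+x)^2}$ with $c>0$, and let $Y_t=r_t^2$. We take $q=2$ and $n=\min(3,n_*)$. Since $F(y)=c^2+\EE(a+X_0^y)^2=c^2+(a+y)^2+\|b\|^2F(y)$, we have
\[
F(y)=\frac{c^2+(a+y)^2}{1-\|b\|^2}.
\]
For $a\ne0$ the rank is one, in agreement with \cite{DGS16}. For $a=0$ and $d>1/4$, Theorem~\ref{thm:limit} gives
\[
N^{-2d}\sum_{t\le N\tau}(r_t^2-\sigma^2)\Rightarrow\frac{2\beta^2\sigma^2}{1-\|b\|^2}\,Z_2(\tau),\qquad\Cov(r_0^2,r_L^2)\sim\frac{2\lambda^2}{(1-\|b\|^2)^2}\,L^{4d-2}.
\]
For $a=0$ and $d\le1/4$ the limit is Brownian, with normalization $\sqrt{N\log N}$ at $d=1/4$ and $\sqrt N$ below.
\end{example}

\begin{remark}
For general $Q$, the observable $r_t^2$ has $f=Q^2$, which is admissible with $q=2$. The squared returns therefore have the same memory exponent as $X$ whenever $F'(0)\neq0$. This is the case if $Q'(0)\ne0$ and the feedback is weak enough. Indeed, replace $b$ by $\tau b$ with $0<\tau\le1$. The bounds of Lemma~\ref{lem:cons}(b) are uniform in $\tau$, and $F\to f$ pointwise as $\tau\to0$. Hence $F'(0)\to2Q(0)Q'(0)$.
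\end{remark}

\section{Application: sample kurtosis and empirical process}\label{sec:app}

\subsection{Sample kurtosis}

In the LARCH model a constant forcing only rescales the returns. The first-order term therefore cancels in a scale-free statistic such as the sample kurtosis. Let $m_j=\EE r_0^j$ and $\hat m_j=N^{-1}\sum_{t=1}^Nr_t^j$, and put $\kappa=m_4/m_2^2$ and $\hat\kappa_N=\hat m_4/\hat m_2^2$.

\begin{corollary}
Consider the LARCH model of Corollary~\ref{cor:larch}, with $q=4$ and $n=\min(3,n_*)$. If $d<1/4$, then $\sqrt N(\hat\kappa_N-\kappa)$ has a centred Gaussian limit. If $d>1/4$, then
\[
N^{1-2d}(\hat\kappa_N-\kappa)\Rightarrow\frac{4\kappa\beta^2\sigma^2}{a^2}\big(2Z_2(1)-Z_1(1)^2\big).
\]
\end{corollary}

\begin{proof}
With $\Delta_j=\hat m_j/m_j-1$, we have
\[
\frac{\hat\kappa_N}{\kappa}-1=\frac{(\Delta_4-2\Delta_2)-\Delta_2^2}{(1+\Delta_2)^2}.
\]
By \eqref{eq:larch}, the function $\phi(x)=x^2/m_2$ has $F'(0)=2/a$. Hence $N^\theta\Delta_2\Rightarrow(2\beta\sigma/a)Z_1(1)$. The function $\phi(x)=x^4/m_4-2x^2/m_2$, whose centred average is $\Delta_4-2\Delta_2$, has $F'(0)=0$ and $F''(0)=8/a^2$. For $d>1/4$ we use the joint convergence in Theorem~\ref{thm:limit}(i). For $d<1/4$ we use part (iii), together with $\Delta_2^2=O_P(N^{-2\theta})=o_P(N^{-1/2})$.
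\end{proof}

\subsection{Empirical process}

If $Q$ is bounded away from zero, smoothness of the noise allows us to treat indicators, uniformly in the threshold. Let $\Psi$ be the distribution function of $\eps_0$, and put $\chi_\pm(l)=\Psi(\pm e^l)$. We assume that $\Psi$ is continuous and that $\chi_\pm\in C^{n+1}(\RR)$, with
\begin{equation}\label{eq:noise}
|\chi_\pm^{(j)}(l)|\le C(1+|l|)^{-2},\qquad1\le j\le n+1.
\end{equation}
This holds for Gaussian and Student noise. Let $G_y$ be the distribution function of $\eps_0Q(X^y_0)$, and put $\Gamma_j(u)=\partial_y^jG_y(u)|_{y=0}$.

\begin{theorem}\label{thm:emp}
Assume (i)--(iii) of Assumption~\ref{ass} with $q=1$, as well as $\inf Q>0$ and \eqref{eq:noise}. Let $1\leq k\le n-1$ satisfy $k(1-2d)<1$, and suppose that $\Gamma_j\equiv0$ for $1\le j<k$. Then, with $H=1-k\theta$,
\[
N^{-H}\sup_{u\in\RR}\Big|\sum_{t=1}^N\big(1_{\{r_t\le u\}}-G_0(u)-\Gamma_k(u)U_t^{(k)}\big)\Big|\longrightarrow0\qquad\text{in probability}.
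\]
In particular, $N^{-H}\sum_{t\le N}(1_{\{r_t\le\,\cdot\,\}}-G_0)$ converges in law, in the supremum norm, to $(\beta\sigma)^kZ_k(1)\,\Gamma_k$.
\end{theorem}

\begin{proof}
The conditional mean of $1_{\{r_t\le u\}}$ given $\cF_{t-1}$ is $f_u(X_t)$, where $f_u(x)=\Psi(u/Q(x))$. We have
\begin{equation}\label{eq:intrep}
f_{\pm e^l}=\Psi(0)+\int_{-\infty}^l\dot f_{\pm,z}\dd z,\qquad\dot f_{\pm,z}(x):=\chi'_\pm(z-\log Q(x)).
\end{equation}
The function $\log Q$ has bounded derivatives of orders $1,\dots,n$, and $(1+|\log Q(x)|)^2\le C(1+|x|)$. So \eqref{eq:noise} gives $[\dot f_{\pm,z}]\le C(1+|z|)^{-2}$.

Let $\dot F_{\pm,z}$ be the response function of $\dot f_{\pm,z}$. By Fubini's theorem and Lemma~\ref{lem:cons}(b),
\[
\Gamma_j(\pm e^l)=\int_{-\infty}^l\dot F^{(j)}_{\pm,z}(0)\dd z,\qquad1\le j\le k.
\]
Thus $\Gamma_k$ is continuous and of bounded variation, and it vanishes at $\pm\infty$ because $G_y(\pm\infty)$ does not depend on $y$. Moreover, for almost every $z$ we have $\dot F^{(j)}_{\pm,z}(0)=0$ for $1\le j<k$. Theorem~\ref{thm:expansion} and Lemma~\ref{lem:max} then give \eqref{eq:sumred} for the observable $\dot f_{\pm,z}(X_t)$, with a constant $C(1+|z|)^{-2}$. Integrating over $z$ in \eqref{eq:intrep}, we obtain
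\begin{equation}\label{eq:smoothpart}
\Big\|\sup_u\Big|\sum_{t=1}^N\big(f_u(X_t)-G_0(u)-\Gamma_k(u)U_t^{(k)}\big)\Big|\Big\|_2=O(N^{H-\delta}).
\end{equation}

Choose $O(N)$ points of $[-\infty,\infty]$, including the endpoints, such that $G_0$ and $\Gamma_k$ oscillate by at most $1/N$ between neighbouring points. For each $u$, the variables $1_{\{r_t\le u\}}-f_u(X_t)$ are bounded martingale differences. By Azuma's inequality and a union bound, their sums are $O_P(\sqrt{N\log N})$ uniformly over the grid. Together with \eqref{eq:smoothpart} and $H>1/2$, this proves the claim on the grid. Since $\sum_t1_{\{r_t\le u\}}$ is monotone in $u$, passing to all $u$ costs at most $1+N^{-1}|\sum_{t\le N}U_t^{(k)}|=O_P(1)$. The last assertion follows from Step~3 of the proof of Theorem~\ref{thm:limit}.
\end{proof}

\begin{example}
Take the model of Example~\ref{ex:qarch} with $a=0$, $d>1/4$ and symmetric noise satisfying \eqref{eq:noise}. Then $-X^y$ has the law of $X^{-y}$, so $G_y=G_{-y}$ and $\Gamma_1\equiv0$. On the other hand, $\Gamma_2\not\equiv0$. Otherwise $F''(0)$ would vanish for $Y_t=\phi(r_t)$ with any $\phi\in C_c^\infty(\RR)$. Applying this to $\phi(u)=u^2\psi(u/R)$, with a smooth cutoff $\psi$, and letting $R\to\infty$ by means of Lemma~\ref{lem:cons}(b), we would contradict Example~\ref{ex:qarch}. The empirical process of the returns therefore has a Rosenblatt limit, at rate $N^{1-2d}$.
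\end{example}

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
\emph{Step 1: a linear estimate.} Let $2\le\nu\le p$, and suppose that
\[
z_i=g_i+\sum_{i<s<L}b_{s-i}\,\eps_{-s}(A_sz_s+u_s).
\]
Here $g$ is deterministic, the variables $z_s,A_s,u_s$ are $\cF_{-s-1}$-measurable, $|A_s|\le\|Q'\|_\infty$, and $|g_s|$, $\|z_s\|_\nu$, $\|u_s\|_\nu$ are bounded in $s$. We claim that
\begin{equation}\label{eq:linear}
\|z_i\|_\nu^2\le C\sum_{s\ge i}w_{s-i}\big(g_s^2+\|u_s\|_\nu^2\big).
\end{equation}
By Assumption~\ref{ass}(iii), we can choose $\delta>0$ such that the sequence $a_j=(1+\delta)^2(p-1)\|\eps_0\|_p^2\|Q'\|_\infty^2b_j^2$ has sum $\rho<1$. Using \eqref{eq:rio}, and twice the inequality $(x+x')^2\le(1+\delta)x^2+C_\delta x'^2$, we get
\[
\|z_i\|_\nu^2\le Cg_i^2+C\sum_{s>i}w_{s-i}\|u_s\|_\nu^2+\sum_{s>i}a_{s-i}\|z_s\|_\nu^2 .
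\]
In a sum of $m$ positive integers that equals $i$, some term is at least $i/m$. Hence the convolution powers of $a$ satisfy $a^{*m}_i\le m\rho^{m-1}\max_{j\ge i/m}a_j\le Cm^3\rho^{m-1}w_i$. So $\sum_{m\ge0}a_i^{*m}\le Cw_i$, and iterating the last display gives \eqref{eq:linear}.

Both bounds in \eqref{eq:stab} follow. For the first write $Q(x_s)=A_sx_s+Q(0)$, and for the second write $Q(x_s)-Q(x_s')=A_s(x_s-x_s')$.

\emph{Step 2: derivatives.} Let $L<\infty$ and $z_i^{(j)}=\partial_\tau^jx_i^L(h+\tau g)|_{\tau=0}$. We show by induction that
\begin{equation}\label{eq:derivs}
\|z_i^{(j)}\|_{2n/j}^2\le C(w\star g^{2j})_i,\qquad1\le j\le n.
\end{equation}
For $j=1$ this is \eqref{eq:linear} with $A_s=Q'(x_s)$ and $u=0$. For $j\ge2$, the sequence $z^{(j)}$ solves the linear equation with the same $A_s$ and no forcing. By the chain rule, $u_s$ is then a finite linear combination of terms $Q^{(l)}(x_s)z_s^{(j_1)}\cdots z_s^{(j_l)}$, with $l\ge2$ and $j_1+\dots+j_l=j$. By the inequalities of H\"older and Jensen,
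\[
\big\|z_s^{(j_1)}\cdots z_s^{(j_l)}\big\|_{2n/j}^2\le C\prod_{e=1}^l(w\star g^{2j_e})_s\le C(w\star g^{2j})_s .
\]
Since $2n/j\ge2$, the estimate \eqref{eq:linear} gives \eqref{eq:derivs}.

Finally, $\partial_\tau^jf(x_0^L(h+\tau g))|_{\tau=0}$ is a linear combination of terms $f^{(l)}(x_0)z_0^{(j_1)}\cdots z_0^{(j_l)}$ with $j_1+\dots+j_l=j$. By \eqref{eq:stab}, the first factor has $L^{p/q}$ norm at most $C[f](1+|h|_w)^q$. The product of the others has $L^2$ norm at most $C|g|_w^j$. As $q/p+1/2<1$, these terms are uniformly integrable, locally in $h$. We may therefore differentiate under the expectation, the derivatives are continuous, and \eqref{eq:apriori} holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
Put $V=\sum_uw_uv_u$. For $i<\ell$ and $u\ge2\ell$ we have $w_{u-i}\le Cw_u$. Thus \eqref{eq:rio} gives
\begin{equation}\label{eq:coord}
\|\eta_i\|_p^2\le C\sum_{s\ge\ell}w_{s-i}\big(A^2+(w\star v)_s\big)\le C\big(A^2(\ell-i)^{-2\theta}+V\big).
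\end{equation}
By Minkowski's inequality, $\||\eta|_w\|_p^{2n}\le\sum_{i<\ell}w_i\|\eta_i\|_p^{2n}$. The required bound on $|\eta|_w$ follows once we show that $\sum_{i<\ell}w_i(\ell-i)^{-2n\theta}\le C\ell^{-2n\theta}$. This is clear for the terms with $i\le\ell/2$. Since $2n\theta\le1+2\theta$, the other terms sum to at most
\[
C\ell^{-1-2\theta}\sum_{j=1}^\ell j^{-2n\theta}=C\ell^{-2n\theta}\sum_{j=1}^\ell(j/\ell)^{1+2\theta-2n\theta}j^{-1-2\theta}\le C\ell^{-2n\theta}.
\]

For $i\le\ell/2$ and $s\ge\ell$, Assumption~\ref{ass}(i) gives $(b_{s-i}-b_s)^2\le C(i/\ell)^2w_s$. Hence
\[
\|\eta_i-\eta_0\|_p^2\le C(i/\ell)^2(A^2\ell^{-2\theta}+V).
\]
Since $\ell^{3/2}\sum_{1\le i\le\ell/2}i^{-5/2}(i/\ell)^2\le C$, these $i$ contribute at most $C(A^2\ell^{-2\theta}+V)$ to the square of the second term of $\sN_\ell(\eta)$, in $L^{p/2}$. By \eqref{eq:coord} and $2\theta<1$, the indices $i>\ell/2$ contribute at most
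\[
C\ell^{-1}\sum_{i<\ell}\big(A^2(\ell-i)^{-2\theta}+V\big)\le C(A^2\ell^{-2\theta}+V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cons}]
(a) By \eqref{eq:stab}, we have $\|X_t^y\|_p\le C$ and $\|X^y_t-X_t\|_p\le C|y|$. Now apply Lemma~\ref{lem:far} with $v=0$.

(b) By \eqref{eq:cond}, \eqref{eq:apriori} and (a), we have $|F(y)-F_L(y\one)|\le C[f]L^{-\theta}$ on $[-1,1]$. By \eqref{eq:apriori}, the derivatives of $y\mapsto F_L(y\one)$ up to order $n$ are bounded there by $C[f]$. The Arzel\`a--Ascoli theorem gives the claim.

(c) Let $r_0^{(J)}=\eps_0Q(x_0^J(0))$, and define $r_t^{(J)}$ by shifting. We have $X_0=x_0^J(\eta^J)$, where $\eta^J$ is independent of the innovations that enter the map $x^J$. Applying \eqref{eq:stab} conditionally on $\cF_{-J}$, and then (a), gives $\|X_0-x_0^J(0)\|_p\le C\||\eta^J|_w\|_p\le CJ^{-\theta}$.

(d) Let tildes denote the objects built from the resampled noise, and put $\xi_s=r_{-s}-\tilde r_{-s}$. These are martingale differences once the new variable is added to the filtration at time $-L$. We have $\xi_s=0$ for $s>L$, $\|\xi_L\|_p\le C$, and $\eta_i^L-\tilde\eta_i^L=b_{L-i}\xi_L$. For $s<L$ we have $X_{-s}=x_s^L(\eta^L)$ and $\tilde X_{-s}=x^L_s(\tilde\eta^L)$. Applying \eqref{eq:stab} conditionally on the two forcings gives
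\[
\|\xi_s\|_p^2\le C\sum_{s\le u<L}w_{u-s}b_{L-u}^2\le Cw_{L-s}.
\]
Since $L\ge2\ell$, Lemma~\ref{lem:far} applies with $A=0$ and $v=C1_{\{L\}}$. It yields $\|\sN_\ell(\eta^\ell-\tilde\eta^\ell)\|_p^2\le Cw_L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iter}]
(a) Let $\xi^1,\dots,\xi^k$ be sequences of $(\cF_t)$-martingale differences. Summing over the last index $s_k$ produces a martingale. So \eqref{eq:rio}, H\"older's inequality and induction on $k$ give
\[
\Big\|\sum_{s_1<\dots<s_k}g(s)\,\xi^1_{s_1}\cdots\xi^k_{s_k}\Big\|_{p/k}\le C\|g\|\prod_{l=1}^k\sup_t\|\xi^l_t\|_p .
\]
This proves the first bound. The second follows by replacing one factor at a time and using Lemma~\ref{lem:cons}(c).

(b) By orthogonality, $\EE I_k^{(J)}(g)^2=\sum_s\EE\big[(r_s^{(J)})^2\,I^{(J)}_{k-1}(g(\cdot,s))^2\big]$. The second factor is $\cF_{s-J}$-measurable, and hence independent of the first. Conclude by induction on $k$.

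(c) The sequence $r$ consists of stationary ergodic martingale differences. So its rescaled partial sums converge to $\sigma W$ on every bounded interval \cite[Theorem~18.3]{Bil99}. Suppose first that $g_\infty$ is the indicator of a product of disjoint bounded intervals in increasing order, and that $g_N(s)=N^{-k/2}g_\infty(s/N)$. Then $I_k(g_N)$ is a product of increments of these partial sums, and the claim follows. Linear combinations of such indicators are dense in $L^2(\{x_1<\dots<x_k\})$, and the $\ell^2$ norm of a kernel equals the $L^2$ norm of its rescaled step function. The general case therefore follows by approximation, using (a) and the It\^o isometry. Covariances converge because (a) gives a uniform bound in $L^{p/k}$ with $p/k>2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hermite}]
The variable $e_j=\EE[U_0^{(j)}\mid\cF_{-L}]$ is the $j$th elementary symmetric function of the variables $b_sr_{-s}$, $s\ge L$. Let $\pi_l=\sum_{s\ge L}(b_sr_{-s})^l$ be their power sums, so that $\pi_1=\eta_0^L$. Newton's identities state that, as formal series,
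\[
\sum_{j\ge0}e_jz^j=\exp\Big(\sum_{l\ge1}(-1)^{l-1}\pi_l\frac{z^l}l\Big).
\]
They hold for finitely many variables, and for $j\le n$ they pass to the limit by Lemma~\ref{lem:iter}(a). Thus $j!\,e_j$ is a polynomial in $\pi_1,\dots,\pi_j$, homogeneous of degree $j$ when $\pi_l$ is given degree $l$. It reduces to $\He_j(\pi_1;v_L)$ when $\pi_2$ is replaced by $v_L$ and $\pi_l$ by $0$ for $l\ge3$. We have $\|\pi_1\|_p\le CL^{-\theta}$ and $v_L\le CL^{-2\theta}$. By H\"older's inequality, it suffices to prove that
\[
\|\pi_2-v_L\|_{p/2}\le CL^{-2\theta-\theta/2},\qquad\|\pi_l\|_{p/l}\le CL^{-l\theta-\theta/2},\quad3\le l\le n.
\]
The second bound follows from $\sum_{s\ge L}|b_s|^l\le CL^{1-l/2-l\theta}$. For the first, replace $r$ by $r^{(J)}$ in $\pi_2-v_L=\sum_{s\geq L}b_s^2(r_{-s}^2-\EE r_{-s}^2)$. By Lemma~\ref{lem:cons}(c), this costs at most $CJ^{-\theta}L^{-2\theta}$. Splitting according to $s$ modulo $J$, the new sum becomes $J$ sums of independent centred variables. By \eqref{eq:rio} and the Cauchy--Schwarz inequality, its $L^{p/2}$ norm is at most $C(J\sum_{s\ge L}b_s^4)^{1/2}\le C(J/L)^{1/2}L^{-2\theta}$. Now take $J=\lceil\sqrt L\rceil$, and recall that $\theta/2<1/4$.
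\end{proof}

\end{document}
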